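\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\crp}{\mathrm{CrP}}
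\newcommand{\ch}{\mathrm{CH}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dendritic polynomials of any degree]{Models for spaces of dendritic polynomials of any degree, and their closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial is \emph{dendritic} if its Julia set is connected and all its cycles repel.
We construct a ``pinched ball'' model of the space of all dendritic polynomials of an arbitrary degree $d$.
Earlier models of this kind were global for $d\le 3$ and local for $d>3$.
We then show that, for $d\ge 3$, the model is not a part of any Hausdorff model of the connectedness locus: passing to the closure identifies continuum many distinct dendritic laminations.
No finitely renormalizable lamination is affected by such identifications.
\end{abstract}

\maketitle

\section{Introduction}

All polynomials in this paper are monic and centered.
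The \emph{connectedness locus} $\Mc_d$ is the compact set of degree $d$ polynomials $P$ with connected Julia set $J(P)$.
A combinatorial model of a subset of $\Mc_d$ is a space built from external angles, together with a continuous map of the subset onto it.
The basic example is the ``pinched disk'' model of the Mandelbrot set $\Mc_2$ \cite{dou,thu}.

\subsection{Dendritic polynomials}
Identify the unit circle $\uc$ with $\R/\mathbb Z$, and let $\si$ be multiplication by $d$.
The \emph{rational lamination} $\la(P)$ of $P\in\Mc_d$ declares two rational angles equivalent if their external rays land together.
Let $\Dc_d\subset\Mc_d$ be the set of \emph{dendritic} polynomials, that is, of those whose cycles are all repelling.
By Kiwi \cite{kiw04}, for $P\in\Dc_d$ the relation $\la(P)$ generates a closed equivalence relation $\sim_P$ on $\uc$, called a \emph{dendritic lamination}.
Its classes are finite, and their convex hulls partition the closed disk $\cdisk$.

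For $d=2$, Thurston tags $P$ by the hull of the class of its critical value.
Tags are disjoint or equal, and collapsing them to points produces the model.
For $d=3$, Blokh, Oversteegen, Ptacek and Timorin \cite{bopt19} tag a critically marked polynomial by a product of two hulls, its \emph{mixed tag}.
They prove that mixed tags are disjoint or equal and that the map to the resulting quotient is continuous.
They propose this as a step towards a model of $\Mc_3$.
Two questions arise.
Is there such a model in every degree?
Does it extend to the connectedness locus?

\subsection{Tags in any degree}
The images of the critical classes do not record how their preimages are attached to one another.
We let the ambient space carry this information.
Let $\Bc_d$ be the set of degree $d$ polynomials $Q$ with all critical values in $\cdisk$.
It is homeomorphic to a closed ball of real dimension $2d-2$.
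We never iterate $Q$; it only serves as a branched covering of the disk.
There is a unique conformal map $\psi_Q$ of $\C\sm\cdisk$ onto $\C\sm Q^{-1}(\cdisk)$ with $Q(\psi_Q(z))=z^d$ and $\psi_Q(z)/z\to1$ at infinity.
It extends continuously to $\uc$.
A \emph{lift} of a compact convex set $G\subset\cdisk$ is a component of $Q^{-1}(G)$.
We write $\ch$ for the convex hull.

\begin{dfn}[Tags]
The \emph{tag} $T(\sim)$ of a dendritic lamination $\sim$ is the set of all $Q\in\Bc_d$ such that, for every class $\g$, the set $\psi_Q(\g)$ lies in a single lift of $\ch(\si(\g))$.
\end{dfn}

For $d=2$ this is Thurston's tag.
The polynomials with all critical values on $\uc$ form a subset $\crp_d$ of $\Bc_d$, which is naturally the space of critical portraits.
The set $T(\sim)\cap\crp_d$ consists of the portraits compatible with $\sim$.

\subsection{Statement of the main results}
Let $\Dc_d^{comb}$ be obtained from the union of all tags by collapsing each tag to a point, and let $\pi$ be the quotient map.

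\begin{thmM}
Let $d\ge2$.
Tags of distinct dendritic laminations are disjoint continua, and they form an upper semi-continuous decomposition of their union.
The map $P\mapsto\pi(T(\sim_P))$ from $\Dc_d$ to $\Dc_d^{comb}$ is continuous, surjective and proper.
Two polynomials have the same image if and only if they have the same lamination.
All of this also holds for critically marked polynomials.
\end{thmM}

Nothing is assumed about multiplicities of critical points or relations between them.
Properness shows that the model carries exactly the quotient topology of $\Dc_d$.
For $d=3$, the marked map has the same fibers as the map of \cite{bopt19}, which therefore factors through ours by a continuous bijection.

The quadratic model extends to all of $\Mc_2$.
In every higher degree the corresponding statement is false, both for polynomials and for critical portraits.

\begin{thmA}
Let $d\ge3$.
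There is an arc $\mathcal A\subset\Dc_d$, whose polynomials have continuum many distinct laminations, such that the following holds for every Hausdorff space $Y$.
\begin{enumerate}
\item If a continuous map $\Phi:\ol{\Dc_d}\to Y$ takes equal values at dendritic polynomials with equal laminations, then it is constant on $\mathcal A$.
\item If a continuous map $\Phi:\crp_d\to Y$ is constant on each set $T(\sim)\cap\crp_d$, then it takes one and the same value on all the sets $T(\sim_P)\cap\crp_d$ with $P\in\mathcal A$.
\end{enumerate}
\end{thmA}

Theorem A also holds with markings.
Thus the map of \cite{bopt19} has no continuous extension to $\Mc_3$ with values in a Hausdorff space containing its model.

Call a dendritic lamination \emph{finitely renormalizable} if there are finitely many periodic classes, each with at least two points, whose iterated preimages separate any two distinct classes.
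This is the puzzle form of the usual notion (compare \cite{kvs}); we only use the definition.

\begin{thmB}
Let $d\ge2$.
\begin{enumerate}
\item There is a continuous map $\Psi:\Mc_d\to[0,1]^{\mathbb N}$, with $\Psi(P)$ determined by $\la(P)$, that has the following property.
If $P\in\Dc_d$ has a finitely renormalizable lamination and $P'\in\Mc_d$, then $\Psi(P')=\Psi(P)$ if and only if $\la(P')=\la(P)$.
\item The tag of a finitely renormalizable dendritic lamination is an entire class of the finest closed equivalence relation on $\Bc_d$ that collapses all tags.
The same is true with $\crp_d$ in place of $\Bc_d$.
\end{enumerate}
\end{thmB}

\subsection{Previous work and organization of the paper}
In arbitrary degree, \cite{bopt20} gives local pinched polydisk models near simple dendritic polynomials.
Its method of \emph{smart criticality}, which shows that linked leaves have linked images, is the prototype of our Proposition~\ref{p:key}.
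Kiwi \cite{kiw05} proved that a critical portrait with aperiodic kneading determines a unique lamination, and that the polynomials in its impression are dendritic with this lamination.
Proposition~\ref{p:poly} is a variant of his combinatorial continuity theorem.
Non-dynamical spaces of polynomials with constrained critical values are studied in \cite{tbg,dm}.

Blokh, Oversteegen, Timorin and Wang \cite{botw} constructed a locally connected model of all of $\Mc_3$, in which the analogs of baby Mandelbrot sets are collapsed to points.
The map $\Psi$ exists in every degree and distinguishes finitely renormalizable laminations inside such sets, but we do not claim that its image is locally connected.
The Main Problem of \cite{bot26} asks for the finest closed equivalence relation on cubic critical portraits that collapses the dendritic tags.
Theorem A shows that this relation merges distinct tags, and Theorem B finds its classes at all finitely renormalizable portraits.
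We do not describe the remaining classes.

The proof of Theorem A uses copies of quadratic Julia sets in parameter space \cite{bh} and Henriksen's idea \cite{hen} of moving a critical value along a non-degenerate fiber.
The collapse caused by a critical diameter with a periodic endpoint is studied, for a single quadratic lamination, in \cite{bcmo}.

Section~\ref{s:lam} collects facts about laminations, and Section~\ref{s:tags} studies tags.
The Main Theorem, Theorem A and Theorem B are proved in Sections~\ref{s:main}, \ref{s:A} and~\ref{s:B}, respectively.

\section{Laminations and their properties}\label{s:lam}

\subsection{Dendritic laminations}
A \emph{hole} of a finite set $\g\subset\uc$ is a component $(a,b)$ of $\uc\sm\g$, oriented positively.

\begin{dfn}[Dendritic laminations]
A \emph{dendritic lamination} is a closed equivalence relation $\sim$ on $\uc$ with the following properties.
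Its classes are finite, and their convex hulls (the \emph{hulls} of $\sim$) partition $\cdisk$.
For every class $\g$, the set $\si(\g)$ is a class.
If $\si(\g)$ is not a singleton and $(a,b)$ is a hole of $\g$, then $(\si(a),\si(b))$ is a hole of $\si(\g)$.
\end{dfn}

A class $\g$ covers $\si(\g)$ with some degree $\deg\g$, and it is \emph{critical} if $\deg\g>1$.
Edges of hulls are called \emph{leaves}.
Collapsing the hulls gives a monotone map $p$ of $\cdisk$ onto a dendrite $J_\sim$, and $\si$ induces a map $f$ of $J_\sim$.
We view classes as points of $J_\sim$.
The holes of $\g$ correspond to the components of $J_\sim\sm\{\g\}$.

A chord $\ol{ab}$ \emph{belongs} to an equivalence relation if $a$ and $b$ are equivalent.
The \emph{period} of a rational angle is the period of the cycle on which it lands.
Equivalent rational angles have the same period, both for dendritic laminations and for the relations $\la(P)$.
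So we may speak of the period of a rational class or chord.
Since $\si$ is expanding, we have:

\smallskip
\noindent(E) \emph{If $X\subset\uc$ is finite and $\si^n(X)\subset X$, then every point whose $\si^n$-orbit stays close enough to $X$ lies in $X$.}
\smallskip

\begin{thm}[{\cite{bl}, \cite[Section 7.2]{bfmot}}]\label{t:dend}
Let $X\subset J_\sim$ be a non-degenerate continuum.
Then the sets $f^n(X)$ are not pairwise disjoint.
If $f^k(X)\subset X$ for some $k\ge 1$, then $X$ has infinitely many periodic cutpoints.
\end{thm}

The next argument is taken from \cite{bopt11}.

\begin{lem}\label{l:sep}
Any two distinct classes are separated by rational leaves of arbitrarily large period.
\end{lem}

\begin{proof}
Let $I$ be a closed subarc of the open arc joining the two classes.
Choose $m$ and $k\ge1$ so that $f^m(I)$ meets $f^{m+k}(I)$.
The set $A=\bigcup_{j\ge0}f^{m+jk}(I)$ is connected and non-degenerate, and $f^k(\ol A)\subset\ol A$.
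All cutpoints of $\ol A$ lie in $A$, so $A$ contains infinitely many periodic classes.
Hence $I$ contains rational classes of arbitrarily large period.
Each of them has an edge separating the two given classes.
\end{proof}

\begin{dfn}[Convergence]
Let each $\la_n$ be a dendritic lamination or the rational lamination of a polynomial, and let $\sim$ be a dendritic lamination.
A rational chord is \emph{persistent} if it belongs to $\sim$ and to $\la_n$ for all large $n$.
We write $\la_n\to{\sim}$ if any two distinct $\sim$-classes are separated by persistent chords of arbitrarily large period.
\end{dfn}

\subsection{Laminations of polynomials}

\begin{thm}[Kiwi \cite{kiw01,kiw04,kiw05}]\label{t:kiwi}
For $P\in\Mc_d$, the relation $\la(P)$ is closed in $(\mathbb Q/\mathbb Z)^2$, its classes are finite and have disjoint hulls, and $\si$ maps classes onto classes.
For $P\in\Dc_d$, the finest closed equivalence relation $\sim_P$ containing $\la(P)$ is a dendritic lamination that agrees with $\la(P)$ on rational angles.
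There is a monotone semiconjugacy $m_P:J(P)\to J_{\sim_P}$.
The fiber of $m_P$ over a class contains the impressions of its angles, and is a point if the class is rational.
Every dendritic lamination equals $\sim_P$ for some $P\in\Dc_d$.
\end{thm}

\begin{lem}\label{l:conv}
Suppose that $\la_n\to{\sim}$.
\begin{enumerate}
\item Every leaf of $\sim$ is a limit of persistent chords.
\item Every Hausdorff limit of hulls of $\la_n$-classes lies in a hull of $\sim$.
\item If $\la_n=\la$ for all $n$, then $\la$ agrees with $\sim$ on its domain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(a,b)$ be a hole of $\g$.
Take classes $\g_k$ in this hole that converge to $\g$ monotonically along an arc of $J_\sim$.
Take persistent chords separating $\g_k$ from $\g$.
Their endpoints accumulate only in $\{a,b\}$, and they all separate $\g$ from $\g_1$.
So they converge to $\ol{ab}$.

(2) Otherwise the limit contains points of two distinct classes.
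Separate these by two persistent chords of different periods.
For large $n$, one hull of $\la_n$ crosses both chords and hence contains both.
This is impossible.

(3) One inclusion follows from (2), and the other from (1) and the closedness of $\la$.
\end{proof}

We use the stability of rays \cite{dh84,gm}: if a rational ray of $P$ lands at an eventually repelling point $z$ that is not precritical, then for nearby polynomials it lands at the continuation of $z$, and the closed ray moves continuously.
Call such a ray \emph{stable}.
Two stable rays land together either for all polynomials near $P$ or for none.
There are finitely many parabolic cycles and critical orbits, so all rational rays of large enough period are stable.
This gives the following lemma.

\begin{lem}\label{l:persP}
Let $P_n\to P$ in $\Mc_d$.
Let $X$ be a set of rational chords, each belonging to $\la(P_n)$ for all large $n$.
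Then each chord in $X$ of large enough period belongs to $\la(P')$ for all $P'\in\Mc_d$ in a neighborhood of $P$ (which depends on the chord).
\end{lem}

\section{Lifts and tags}\label{s:tags}

\subsection{The ball $\Bc_d$}
Replacing $Q(z)$ by $r^dQ(z/r)$ multiplies the coefficient of $z^k$ by $r^{d-k}$ and the critical values by $r^d$.
Only $z^d$ has all critical values equal to $0$.
So every other orbit of this action of $\R_{>0}$ crosses $\partial\Bc_d$ exactly once, and $\Bc_d$ is a ball.
For small disks $U$, the components of $Q^{-1}(U)$ are small, uniformly in $Q\in\Bc_d$.
Hence $\psi_Q$ extends to $\uc$, and $\psi_Q(t)$ is jointly continuous in $Q$ and $t$.
Say that a set \emph{joins} $a,b\in\uc$ if it contains $\psi_Q(a)$ and $\psi_Q(b)$.

\begin{lem}\label{l:lifts}
Let $Q\in\Bc_d$, and let $G$ be the hull of a finite subset of $\uc$.
\begin{enumerate}
\item Let a lift $\tilde G$ contain $k-1$ critical points, counted with multiplicity.
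Then each vertex of $G$ has exactly $k$ preimages $t$ under $\si$ with $\psi_Q(t)\in\tilde G$.
If $k=1$, then $Q:\tilde G\to G$ is a homeomorphism.
If, moreover, $\tilde G$ joins $a$ and $b$, then every $Q'\in\Bc_d$ near $Q$ has a lift of $G$ without critical points that joins $a$ and $b$.
\item If the chords $\ol{ab}$ and $\ol{a'b'}$ meet, then two continua in $Q^{-1}(\cdisk)$ that join $a,b$ and $a',b'$, respectively, meet.
\item If $Q_n\to Q$ and hulls $G_n$ accumulate only in $G$, then every Hausdorff limit of $Q_n$-lifts of $G_n$ lies in a single $Q$-lift of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a convex open set $U\supset G$ with no critical values in $\ol U\sm G$.
Each component of $Q^{-1}(U)$ is a disk containing exactly one lift of $G$.
By the Riemann--Hurwitz formula, the disk containing $\tilde G$ maps with degree $k$.
Now lift a short radial segment that ends at the given vertex from outside.
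For $k=1$, the inverse branch near $G$ persists under perturbation.

(2) If the chords share an endpoint, there is nothing to prove.
Otherwise, attach to the two continua the $\psi_Q$-images of the radial rays at $a,b$ and at $a',b'$.
These rays alternate at infinity, so the two enlarged sets meet in $\C$.
They can only meet in the continua.

(3) The limit is a continuum in $Q^{-1}(G)$.
\end{proof}

A \emph{critical portrait} $\Theta$ is a collection of sets $\Theta_i\subset\uc$ with disjoint hulls, each of which has at least two points and is mapped by $\si$ to one point, such that $\sum(|\Theta_i|-1)=d-1$.
For every $\Theta$ there is a unique $Q_\Theta\in\crp_d$ for which the non-trivial fibers of $\psi_{Q_\Theta}|_\uc$ are the sets $\Theta_i$, and it depends continuously on $\Theta$; see \cite[Section 9]{tbg}.
For each of the $d$ components $R$ of $\cdisk\sm\bigcup\ch(\Theta_i)$, the curve $\psi_{Q_\Theta}(\ol R\cap\uc)$ bounds a closed disk that $Q_\Theta$ maps homeomorphically onto $\cdisk$.
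We identify $\Theta$ with $Q_\Theta$.

\subsection{Tags}
For $Q\in T(\sim)$ and a class $\g$, let $\tilde\g$ be the lift of $\ch(\si(\g))$ that contains $\psi_Q(\g)$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item For $Q\in T(\sim)$, the sets $\tilde\g$ partition $Q^{-1}(\cdisk)$, and $\tilde\g$ contains $\deg\g-1$ critical points of $Q$.
\item For $P\in\Dc_d$, the fiber $m_P^{-1}(\g)$ contains $\deg\g-1$ critical points of $P$.
\item A critical portrait lies in $T(\sim)$ if and only if each of its sets lies in a class.
In particular, tags are non-empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\tilde\g$ meets $\tilde\h$ with $\g\ne\h$.
Then $\tilde\g=\tilde\h$.
By Lemma~\ref{l:lifts}(2), each of the infinitely many classes separating $\g$ from $\h$ has this same lift, and hence the same image as $\g$.
This is absurd.
The remaining claims follow from Lemma~\ref{l:lifts}(1).

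(2) The fiber is a component of the preimage of the full continuum $m_P^{-1}(\si(\g))$.
Count as in Lemma~\ref{l:lifts}(1), using the end of an external ray in place of the radial segment.

(3) Necessity follows from (1).
Conversely, suppose that each $\Theta_i$ lies in a class.
Then every leaf lies in the closure of one of the components $R$.
So its endpoints are joined by a preimage, in the corresponding disk, of its image chord.
Thus $\Theta\in T(\sim)$.
To find such a portrait, choose $v_\cc\in\si(\cc)$ for each critical class $\cc$ and take the sets $\cc\cap\si^{-1}(v_\cc)$.
They form a portrait by (2) and Theorem~\ref{t:kiwi}.
\end{proof}

\begin{prop}\label{p:key}
Let $Q\in T(\sim)$.
Let $\ell_0$ be a rational chord whose images $\ell_i=\si^i(\ell_0)$ are all non-degenerate.
Suppose that, for every $i$, the endpoints of $\ell_i$ are joined by a lift $\tilde\ell_i$ of $\ell_{i+1}$ without critical points.
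Then $\ell_0$ belongs to $\sim$.
\end{prop}

\begin{proof}
The map $p$ is monotone on every chord.
So $A_i=p(\ell_i)$ is an arc or a point.
We claim that $f$ maps $A_i$ injectively into $A_{i+1}$.

Let $\g\in A_i$.
By Lemma~\ref{l:lifts}(2), the set $\tilde\g$ meets $\tilde\ell_i$.
Hence $G=\ch(\si(\g))$ meets $\ell_{i+1}$, that is, $f(\g)\in A_{i+1}$.
The set $\tilde\ell_i\cap Q^{-1}(G)$ is homeomorphic to the convex set $\ell_{i+1}\cap G$.
It is therefore connected and lies in $\tilde\g$.
If $\h\in A_i$ and $f(\h)=f(\g)$, then $\tilde\h$ meets this set as well, and $\h=\g$ by Lemma~\ref{l:basic}(1).
This proves the claim.

Choose $i$ and $n\ge 1$ so that $\si^n$ fixes both endpoints of $\ell_i$.
If $A_i$ is an arc, then $f^n$ is an increasing homeomorphism of it with only countably many fixed points.
So some non-fixed $\g\in A_i$ converges under iteration to a fixed class $\h$.
By (E), the angles of $\g$ eventually fall into $\h$, which contradicts injectivity.
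Thus $A_i$ is a point, and so is $A_0$.
\end{proof}

The following is the analog of Lemma~\ref{l:persP} for tags.

\begin{lem}\label{l:persQ}
Let $Q_n\in T(\sim_n)$ converge to $Q\in\Bc_d$.
Let $X$ be a set of non-degenerate rational chords, each belonging to $\sim_n$ for all large $n$.
Then each chord in $X$ of large enough period belongs to every dendritic lamination whose tag meets a certain neighborhood of $Q$ (which depends on the chord).
\end{lem}

\begin{proof}
Each $\sim_n$ has at most $d-1$ critical classes.
After passing to a subsequence, every large enough integer is the period of a critical class of $\sim_n$ for only finitely many $n$.
Let $\ell_0\in X$ have such a period, and set $\ell_i=\si^i(\ell_0)$.
For large $n$, no $\ell_i$ lies in a critical hull of $\sim_n$.
So all $\ell_i$ are non-degenerate and, by Lemma~\ref{l:basic}(1), the endpoints of $\ell_i$ are joined by a $Q_n$-lift of $\ell_{i+1}$.
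In the limit, they are joined by a $Q$-lift of $\ell_{i+1}$.

Images of chords from $X$ with different periods are disjoint.
Hence, after excluding at most $d-1$ further periods, no $\ell_{i+1}$ contains a critical value of $Q$.
There are finitely many distinct chords $\ell_i$.
By Lemma~\ref{l:lifts}(1), the assumptions of Proposition~\ref{p:key} on $\ell_0$ hold for all $Q'$ near $Q$.
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{Limits of tags and of polynomials}

\begin{prop}\label{p:tags}
Let $Q_n\in T(\sim_n)$ converge to $Q\in\Bc_d$, and let $\sim$ be a dendritic lamination.
Then $Q\in T(\sim)$ if and only if ${\sim_n}\to{\sim}$.
\end{prop}

\begin{proof}
Let $Q\in T(\sim)$.
Apply Lemma~\ref{l:persQ} to the constant sequence $Q$ and the rational leaves of $\sim$.
All such leaves of large period are persistent, and ${\sim_n}\to{\sim}$ by Lemma~\ref{l:sep}.

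Conversely, let ${\sim_n}\to{\sim}$, and let $\ol{ab}$ be a persistent chord.
The points $a,b$ are joined by a $Q_n$-lift of the $\sim_n$-hull containing $\si(a)$.
By Lemmas~\ref{l:conv}(2) and~\ref{l:lifts}(3), they are joined by a $Q$-lift of the $\sim$-hull containing $\si(a)$.
By Lemmas~\ref{l:conv}(1) and~\ref{l:lifts}(3), the same holds for every leaf $\ol{ab}$ of $\sim$.
Hence $Q\in T(\sim)$.
\end{proof}

\begin{prop}\label{p:poly}
Let $P_n\in\Dc_d$ converge to $P\in\Mc_d$, and let $\sim$ be a dendritic lamination.
Then ${\sim_{P_n}}\to{\sim}$ if and only if $P\in\Dc_d$ and ${\sim_P}={\sim}$.
\end{prop}

\begin{proof}
The ``if'' part follows from Lemmas~\ref{l:persP} and~\ref{l:sep}.
Suppose that ${\sim_{P_n}}\to{\sim}$.
By Lemma~\ref{l:persP}, persistent chords of large period belong to $\la(P)$.
By Lemma~\ref{l:conv}(3), the relation $\la(P)$ agrees with $\sim$ on rational angles.
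It remains to prove that all cycles of $P$ repel.

Let $P^k(z)=z$, and choose fixed points $z_n\to z$ of $P_n^k$.
The angles landing at $z_n$ form a $\si^k$-invariant class $\g_n$.
Along a subsequence, the $\g_n$ converge to a set $X$ that is finite by Lemma~\ref{l:conv}(2).
By (E), we have $\g_n\subset X$ for large $n$.
So we may assume that the combinatorial rotation number $r/q$ of $z_n$ is constant.
By the Yoccoz inequality \cite{hub}, a logarithm of the multiplier of $z_n$ lies in the closed disk of radius $(k\log d)/q$ that touches the imaginary axis from the right at $2\pi ir/q$.
Hence $z$ is repelling or parabolic.

Suppose that $z$ is parabolic, and let $U$ be an immediate basin at $z$.
The boundary of $U$ contains infinitely many iterated preimages of $z$.
Thus two of them are landing points of rational rays from different classes.
Separate these classes by a leaf of another period.
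The rays of this leaf, with their common landing point, separate the two points of $\partial U$ but miss $U$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem without markings]
Tags are non-empty by Lemma~\ref{l:basic}.
Apply Proposition~\ref{p:tags} with a constant sequence of laminations.
It shows that tags are compact and, together with Lemma~\ref{l:conv}(3), that intersecting tags come from the same lamination.
Connectedness is proved in Proposition~\ref{p:comp} below.

If points of $T(\sim_n)$ converge to a point of $T(\sim)$, then ${\sim_n}\to{\sim}$.
So all accumulation points of the sets $T(\sim_n)$ lie in $T(\sim)$.
Since $\Bc_d$ is compact, the decomposition is upper semi-continuous.
Thus $\Dc_d^{comb}$ is metrizable \cite{dav}, and $\pi(T(\sim_n))\to\pi(T(\sim))$ if and only if the sets $T(\sim_n)$ accumulate only in $T(\sim)$.

Continuity now follows from Propositions~\ref{p:poly} and~\ref{p:tags}, and surjectivity from Theorem~\ref{t:kiwi}.
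Finally, let $\pi(T(\sim_{P_n}))\to\pi(T(\sim))$.
Along a subsequence, the $P_n$ converge in $\Mc_d$, and points of their tags converge to a point of $T(\sim)$.
Then ${\sim_{P_n}}\to{\sim}$, and the limit of the $P_n$ is dendritic by Proposition~\ref{p:poly}.
So the map is proper.
\end{proof}

\subsection{Critically marked polynomials}
A \emph{marking} of a polynomial is a list $\omega_1,\dots,\omega_{d-1}$ of its critical points, repeated according to multiplicity.
A marking of $\sim$ is a list $\cc_1,\dots,\cc_{d-1}$ in which each class $\cc$ occurs $\deg\cc-1$ times.
A marked $P\in\Dc_d$ induces the marking $\cc_i=m_P(\omega_i)$ of $\sim_P$.
A marked $Q\in T(\sim)$ induces the marking of $\sim$ given by $\omega_i\in\tilde\cc_i$.
By Lemma~\ref{l:basic}, every marking of the lamination arises in either way.
The \emph{marked tag} of a marked lamination consists of the marked $Q\in T(\sim)$ that induce its marking.

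\begin{lem}\label{l:marks}
Suppose that marked polynomials converge within $\Dc_d$, or within the union of all tags.
Then their $i$-th classes $\cc_{n,i}$ accumulate only in the $i$-th class $\cc_i$ of the limit.
\end{lem}

\begin{proof}
In the case of tags, the laminations converge.
So any Hausdorff limit of the sets $\tilde\cc_{n,i}$ lies in a single lift of a hull.
This lift contains $\omega_i$, and hence equals $\tilde\cc_i$.
The claim follows by continuity of $\psi$.

Now let $P_n\to P$, and suppose that $t_n\in\cc_{n,i}$ converge to $t\notin\cc_i$.
Separate the class of $t$ from $\cc_i$ by a leaf with stable rays.
These rays and their landing point form a curve.
The fiber of $\omega_i$ misses the curve, so the curve separates $\omega_i$ from the ray $t$.
For large $n$, the corresponding curve of $P_n$ separates $\omega_{n,i}$ from the ray $t_n$.
The fiber of $\omega_{n,i}$ is connected and contains the impression of $t_n$.
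So it contains the landing point on the curve, although the fiber of that point is a singleton.
This is a contradiction.
\end{proof}

Thus, in Propositions~\ref{p:tags} and~\ref{p:poly}, the marked lamination of the limit is determined by the marked laminations of the sequence, and in the same way in both.
The proof above therefore applies to marked polynomials and marked tags.

It remains to prove connectedness.
Marked polynomials form a copy of $\C^{d-1}$.
Let $V$ send a marked polynomial to the list of its critical values.
This polynomial map is weighted homogeneous and vanishes only at $z^d$, so it is proper and open.

\begin{prop}\label{p:comp}
Set $M_i=\ch(\si(\cc_i))$.
The marked tag of $(\sim,\cc_1,\dots,\cc_{d-1})$ is a component of $W=V^{-1}(M_1\times\dots\times M_{d-1})$.
In particular, marked and unmarked tags are connected.
\end{prop}

\begin{proof}
Let $G$ be a hull, and let $U\supset G$ be an open convex set whose closure misses all $M_i\ne G$.
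For $Q\in W$, there are no critical values in $\ol U\sm G$.
So the components of $Q^{-1}(U)$ move continuously, and each contains one lift of $G$.
Hence the distribution of the points $\psi_Q(t)$ and $\omega_i$ among the lifts of $G$ is locally constant on $W$.
It follows that the marked tag is a union of components of $W$.

Since $V$ is open and proper, each component maps onto $\prod M_i$.
Choose vertices $v_i\in M_i$, equal for equal $M_i$.
If $Q$ is in the marked tag and $V(Q)=(v_1,\dots,v_{d-1})$, then $\tilde\cc_i$ contains a single preimage of $v_i$, by Lemma~\ref{l:basic}(1).
So $Q$ is the portrait formed by the sets $\cc_i\cap\si^{-1}(v_i)$, and its marking is determined.
Thus there is only one component.
An unmarked tag is a continuous image of a marked one.
\end{proof}

\section{Identifications in the closure}\label{s:A}

Let $d\ge3$, and write $f_c(z)=z^2+c$, with filled Julia set $K_c$ and Julia set $J_c$.
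We place a critical value of a degree $d$ polynomial in a copy of $J_c$.
For parabolic $c$ in the period doubling cascade, the whole real part of this copy is forced to collapse.
The collapse then passes to the Feigenbaum limit, which is dendritic.

\subsection{Polynomials with a captured critical point}
Consider an arc with vertices $x_1,x_0,x_2,\omega$, in this order, and the map $x_0\mapsto x_1\mapsto x_2\mapsto x_0$, $\omega\mapsto x_2$.
Assign local degree $2$ to $x_0$, degree $d-1$ to $\omega$, degree $1$ to the other vertices, and straight angles to $x_0$ and $x_2$.
Every vertex falls into a critical cycle, so the expansion condition in Poirier's realization theorem \cite{poi} is void.
Hence this is the Hubbard tree of a postcritically finite hyperbolic polynomial $P_0$ of degree $d$.

The polynomial $P_0$ is \emph{primitive}: its bounded Fatou components have disjoint closures.
Indeed, these components are Jordan domains, and $P_0$ is locally injective near its Julia set.
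So if two components touched, then two periodic ones would touch, and the arc of the tree between their centers would contain just one point of $J(P_0)$.
But $[x_1,x_0]$ covers both itself and $[x_0,x_2]$, while $[x_0,x_2]$ covers $[x_1,x_0]$.
Hence both edges contain infinitely many such points.

Let $C$ and $C'$ be the sets of angles of the rays of $P_0$ that land on the boundaries of the Fatou components of $x_0$ and $\omega$.
The internal angle of the landing point defines a continuous finite-to-one surjection $h:C\to\uc$.
It semiconjugates $\si^3$ to doubling and is one-to-one over irrational angles.
For $a,b\in C$, the sets $C\cap\si^{-3}(a)$ and $C'\cap\si^{-2}(b)$ form a critical portrait $\Theta(a,b)$, which depends continuously on $(a,b)$.
We need the following case of the theory of primitive renormalization.

\begin{thm}[Inou--Kiwi \cite{ik}, Shen--Wang \cite{sw}]\label{t:tune}
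The set $\mathcal R$ of all $P\in\Mc_d$ with $\la(P)\supset\la(P_0)$ is compact.
Each $P\in\mathcal R$ has continua $E_0$, $E_1$ that contain all its critical points and have the following properties.
The map $P^3$ has a quadratic-like restriction with filled Julia set $E_0$, and $E_0$, $P(E_0)$, $P^2(E_0)$ are disjoint.
The map $P^2:E_1\to E_0$ extends to a proper map of degree $d-1$ between disks.
Locally, both maps can be chosen to depend continuously on $P$.

This pair of maps is hybrid equivalent to a pair $(f_c,q)$, where $c\in\Mc_2$ and $q$ is a polynomial of degree $d-1$ with critical values in $K_c$.
With the external markings normalized, $P\mapsto(f_c,q)$ is a bijection of $\mathcal R$ onto the set of all such pairs.
The ray of a rational angle $b\in C$ lands at the point of $E_0$ that corresponds to the landing point of the ray $h(b)$ of $f_c$.
Rational rays with angles in $C'$ land on $E_1$.
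\end{thm}

For $\zeta\in K_c$, let $P_{c,\zeta}$ correspond to $(f_c,\,z^{d-1}+\zeta)$.
Straightening is discontinuous in general \cite{ino}, so we restrict it to
$$\Jc=\{(c,\zeta):c\in\partial\Mc_2,\ \zeta\in J_c\}.$$

\begin{lem}\label{l:fam}
\begin{enumerate}
\item The map $(c,\zeta)\mapsto P_{c,\zeta}$ is continuous on $\Jc$.
\item If $f_c$ is dendritic, then so is $P_{c,\zeta}$.
For all $(c,\zeta)\in\Jc$, we have $P_{c,\zeta}\in\ol{\Dc_d}$.
\item Let $c\in\partial\Mc_2$, let $f_c$ be dendritic, and let $0$ be non-preperiodic.
If a continuum $F\subset J_c$ contains no preperiodic points, then all $P_{c,\zeta}$ with $\zeta\in F$ have the same lamination.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(c_k,\zeta_k)\to(c,\zeta)$ in $\Jc$, and suppose that $P_{c_k,\zeta_k}\to P\in\mathcal R$.
The hybrid conjugacies can be chosen uniformly quasiconformal \cite[Chapter II]{dh85}.
A limit of them conjugates the pair of restrictions of $P$ to $(f_c,z^{d-1}+\zeta)$.
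Hence $P=P_{c',\zeta'}$, and a quasiconformal conjugacy $\eta$ between $f_{c'}$ and $f_c$, defined near $K_{c'}$, takes $\zeta'$ to $\zeta$.
Since $c\in\partial\Mc_2$, this forces $c'=c$ \cite[Chapter I]{dh85}.
On prime ends, $\eta$ induces an orientation preserving circle homeomorphism that commutes with doubling, that is, the identity.
By Lindel\"of's theorem, $\eta$ fixes all landing points of rays, and hence all of $J_c$.
So $\zeta'=\zeta$.

(2) Every attracting, parabolic or Cremer cycle, and the boundary of every Siegel disk, lies in the limit set of a critical orbit.
So it lies in $E_0\cup P(E_0)\cup P^2(E_0)$.
If $f_c$ is dendritic, these are disjoint full continua with empty interior, and all their periodic points repel.
This proves the first claim.
For the second, approximate $c$ by Misiurewicz parameters, and use (1) and the lower semi-continuity of Julia sets.

(3) No critical point of $P_{c,\zeta}$ is preperiodic, so all rational rays are stable.
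For any two of them, the set of $\zeta\in F$ for which they land together is open and closed.
Hence $\la(P_{c,\zeta})$ is constant.
\end{proof}

\subsection{The period doubling cascade}
We recall some facts about quadratic renormalization \cite{dh85,mil}.
A hyperbolic component $H$ of period $n$ lies in a copy $M_H$ of the Mandelbrot set.
For $c\in M_H$ other than the root, $f_c^n$ has a quadratic-like restriction with connected filled Julia set $L_H(c)=-L_H(c)\ni0$.
This restriction persists for nearby parameters, and $L_H(c)$ is upper semi-continuous in $c$.
If $H'$ is a satellite of $H$, then $M_{H'}\subset M_H$ and $L_{H'}(c)\subset L_H(c)$.

Let $c_j$ be the parameter in the real period doubling cascade at which the cycle of period $n=2^j$ has multiplier $-1$.
Fix $j\ge1$ and set $f=f_{c_j}$.
Let $H_0$ and $H_1$ be the components of periods $n$ and $2n$ that touch at $c_j$.
Let $g$ be the quadratic-like restriction of $f^n$, let $L=L_{H_0}(c_j)$, and let $\alpha$ be the parabolic fixed point of $g$.
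By a \emph{branch} $\ga$ we mean here a univalent inverse branch of some $f^m$, $m\ge0$, defined near $L$.

\begin{lem}\label{l:real}
Let $\phi$ be a continuous map of $J(f)$ to a Hausdorff space.
Suppose that:
\begin{itemize}
\item[$(*)$] for every branch $\ga$, every $i\ge0$ and every $x\in g^{-i}(-\alpha)$, there is $x'\in g^{-i}(\alpha)$ with $\phi(\ga(x))=\phi(\ga(x'))$.
\end{itemize}
Then $\phi$ is constant on $J(f)\cap\R$.
\end{lem}

\begin{proof}
We have $g^{-i-1}(\alpha)=g^{-i}(\alpha)\cup g^{-i}(-\alpha)$.
By induction, $\phi\circ\ga$ is constant on the backward orbit of $\alpha$.
This orbit is dense in $\partial L$, so $\phi$ is constant on each set $\ga(\partial L)$.

The set $L\cap\R=[-\rho,\rho]$ is the restrictive interval of period $n$.
Let $I=K_{c_j}\cap\R$, and let $\Omega$ be the set of points of $I$ whose orbits enter $(-\rho,\rho)$.
All $j$ renormalizations are period doublings.
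So $I\sm\Omega$ is a countable compact set of preimages of repelling periodic points.
The orbit of $\rho$ avoids $(-\rho,\rho)$.
Hence, for each component $(x,y)$ of $\Omega$, the first entry iterate $f^m$ maps $[x,y]$ homeomorphically onto $[-\rho,\rho]$, and the earlier images of $[x,y]$ avoid $0$.

The inverse map extends to a branch $\ga$.
Indeed, pull $L$ back step by step.
At each step we have a full continuum, symmetric in $\R$, whose real points form the corresponding image of $[x,y]$.
It misses the critical value $c_j$, because the preceding image of $[x,y]$ avoids $0$.
So it can be pulled back univalently once more.

Thus $\phi$ is constant on $[x,y]\cap J(f)\subset\ga(\partial L)$.
Therefore $\phi$ extends to a continuous map of $I$ that is constant on each $[x,y]$.
Its image is a countable continuum, hence a point.
\end{proof}

The next lemma is the Douady--Hubbard construction of non-locally connected Julia sets (see \cite{sor}), in the form that we need.

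\begin{lem}\label{l:sor}
For every $\e>0$ there are an infinitely renormalizable $c\in\partial\Mc_2\cap M_{H_0}$ with $|c-c_j|<\e$, and a continuum $F=-F$ in $L_{H_0}(c)$, such that $F$ contains $0$, contains no preperiodic points, and comes within $2\e$ of $\alpha$.
The polynomial $f_c$ is dendritic.
\end{lem}

\begin{proof}
We choose components $H_k$ inductively, each a satellite of the preceding one, with roots $r_k$; here $r_1=c_j$.
Let $\alpha_k$ be the parabolic point in $L_{H_{k-1}}(r_k)$, so that $\alpha_1=\alpha$.
Given $H_k$, let roots $r\in\partial H_k$ of its satellites tend to $r_k$.
The parabolic point in $L_{H_k}(r)$ is a neutral periodic point, of period independent of $r$, that lies in $L_{H_{k-1}}(r)$.
Its limit points are neutral periodic points in $L_{H_{k-1}}(r_k)$, and the only such point is $\alpha_k$.
So we can take $r_{k+1}$ arbitrarily close to $r_k$ with $|\alpha_{k+1}-\alpha_k|<2^{-k}\e$.

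The point $\alpha_k$ is a simple fixed point of the quadratic-like map.
Hence $L_{H_{k-1}}(c)$ comes within $\e$ of $\alpha_k$ for all $c\in M_{H_{k-1}}$ in a neighborhood of $r_k$.
Make the choices so that the $r_k$ converge to a point $c$ that lies in all these neighborhoods and within $\e$ of $c_j$.
Then $c\in\bigcap M_{H_k}$, and $F=\bigcap L_{H_k}(c)$ is a symmetric continuum that contains $0$ and comes within $2\e$ of $\alpha$.
By \cite[Theorem 8.1]{mcm}, all cycles of an infinitely renormalizable quadratic polynomial repel, and no periodic point lies in the cycles of small Julia sets of all levels.
So $F$ has no preperiodic points.
\end{proof}

\subsection{Proof of Theorem A}
Let $c_\infty=\lim c_j$ be the Feigenbaum parameter, and write $J_{c_\infty}\cap\R=[-\beta,\beta]$.
Set
$$\mathcal A=\{P_{c_\infty,\zeta}:\zeta\in[-\beta,\beta]\}.$$
By Lemma~\ref{l:fam}, this is an arc in $\Dc_d$.
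If $\zeta$ has period $2^i$, then a critical class of $P_{c_\infty,\zeta}$ lands on a cycle of period $3\cdot2^i$.
So infinitely many laminations occur.
The image of $\mathcal A$ in the metrizable space $\Dc_d^{comb}$ is therefore a non-degenerate continuum, and continuum many laminations occur.

Preperiodic points $\zeta$ of $f_{c_\infty}$ are dense in $[-\beta,\beta]$.
They are eventually repelling and not precritical.
So each has a continuation $\zeta(c)\in J_c$, which is real for real $c$ near $c_\infty$.
In both parts of the theorem it suffices, by continuity, to compare such a point $\zeta$ with $\beta$.

\begin{proof}[Proof of part (1)]
The map $\phi(c,\zeta)=\Phi(P_{c,\zeta})$ is continuous on $\Jc$.
We check $(*)$ for $\phi(c_j,\cdot)$.
Lemma~\ref{l:sor} gives parameters $c^k\to c_j$, continua $F_k$, and points $\pm y_k\in F_k$ with $y_k\to\alpha$.
Let $g_k$ and $\ga_k$ be the continuations of $g$ and $\ga$ to $c^k$.

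Given $x\in g^{-i}(-\alpha)$, choose $x_k\in g_k^{-i}(-y_k)$ with $x_k\to x$.
The component $F_k'$ of $g_k^{-i}(F_k)$ that contains $x_k$ maps onto $F_k$.
So it contains a point $x_k'$ with $g_k^i(x_k')=y_k$.
We may assume that $x_k'\to x'\in g^{-i}(\alpha)$.
The continuum $\ga_k(F_k')$ has no preperiodic points.
By Lemma~\ref{l:fam}(3),
$$\phi(c^k,\ga_k(x_k))=\phi(c^k,\ga_k(x_k')).$$
Passing to the limit gives $(*)$.

By Lemma~\ref{l:real}, we have $\phi(c_j,\zeta(c_j))=\phi(c_j,\beta(c_j))$ for large $j$.
Letting $j\to\infty$, we obtain $\phi(c_\infty,\zeta)=\phi(c_\infty,\beta)$.
\end{proof}

\begin{proof}[Proof of part (2)]
Fix $j$.
Choose Misiurewicz parameters $c^k\in M_{H_1}$ that tend to $c_j$ and have external angles $\theta_k$ with the following properties: the $\theta_k$ tend to an external angle $\theta$ of $c_j$, and their periods tend to infinity.
We have $\la(f)\subset\la(f_{c^k})$, and the rays $\theta/2$ and $(\theta+1)/2$ of $f$ land at the two points $\pm\alpha$ \cite{mil}.
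Take $a_k\in h^{-1}(\theta_k)$.
We may assume that $a_k\to a$.

Let $h(b)$ be rational, and let the ray $h(b)$ of $f_{c^k}$ land at $z$.
By Theorem~\ref{t:tune}, the rays of the two sets of $\Theta(a_k,b)$ land at the two critical points of $P_{c^k,z}$.
Thus
\begin{equation}\label{e:tag}
\Theta(a_k,b)\in T(\sim_{P_{c^k,z}}).
\end{equation}
So $\Phi(\Theta(a_k,b))$ depends only on $z$.
Passing to the limit, we see that $\Phi(\Theta(a,b))$ is a continuous function $\varphi(t)$ of $t=h(b)$.
Moreover, $\varphi$ takes equal values at the endpoints of any limit of chords belonging to the relations $\la(f_{c^k})$.
In particular, it is constant on the classes of $\la(f)$.
The set $J(f)$ is locally connected, and its landing relation is generated by $\la(f)$.
Hence $\varphi$ descends to a continuous map $\phi$ of $J(f)$.

Let us check $(*)$.
Set $y=\ga(x)$ and $N=m+ni$, so that $f^N(y)=-\alpha$.
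Let $t$ be an angle at $y$ such that $2^Nt$ is an endpoint of the diameter $\{\theta/2,(\theta+1)/2\}$.
The diameter $\{\theta_k/2,(\theta_k+1)/2\}$ belongs to $\la(f_{c^k})$.
Pull it back $N$ times to a chord of $\la(f_{c^k})$ with one endpoint near $t$.
In the limit we get a chord $\ol{tt'}$ with $\varphi(t)=\varphi(t')$, where the ray $t'$ lands at a point $y'$ with $f^N(y')=\alpha$.

The approximating chords have periods tending to infinity, so $\ol{tt'}$ crosses no chord of $\la(f)$.
Hence $y$ and $y'$ lie on the boundary of one bounded Fatou component.
The two bounded components that touch $-\alpha$ lie in $L$.
Therefore, the two that touch $y$ lie in $\ga(L)$.
Thus $y'=\ga(x')$ with $x'\in g^{-i}(\alpha)$, which proves $(*)$.

Now let $j$ vary, and write $a^{(j)}$ for $a$.
Choose $b,b_0\in C$ so that the rays $h(b)$ and $h(b_0)$ of $f_{c_\infty}$ land at $\zeta$ and $\beta$.
These rays are stable.
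By Lemma~\ref{l:real}, for large $j$,
$$\Phi(\Theta(a^{(j)},b))=\Phi(\Theta(a^{(j)},b_0)).$$
By \eqref{e:tag} and Lemma~\ref{l:fam}(1), the portraits $\Theta(a^{(j)},b)$ are asymptotic to points in the tags of dendritic polynomials that converge to $P_{c_\infty,\zeta}$.
By Propositions~\ref{p:poly} and~\ref{p:tags}, they accumulate only in the tag of $P_{c_\infty,\zeta}$.
The same applies to $b_0$ and $\beta$.
So $\Phi$ takes the same value on the portraits in these two tags.
\end{proof}

For the marked version, list the critical point in $E_0$ first.
This marking is continuous on $\Jc$.
In Lemma~\ref{l:fam}(3), the induced marking of the lamination is locally constant by Lemma~\ref{l:marks}.
The rest of the proof is unchanged.

\section{Finitely renormalizable laminations}\label{s:B}

We build continuous functions that measure how much of a Cantor family of chords is present in a rational lamination.

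\subsection{Horseshoes}
Let $S=A\cup B$ be a union of two disjoint closed arcs of $\uc$.
A \emph{branch on $S$} is a continuous map $\ga:S\to\uc$ such that $\si^m\circ\ga$ is the identity for some $m\ge1$.
A chord \emph{spans} $S$ if it connects $A$ to $B$.
Branches act on such chords through their endpoints.

\begin{lem}\label{l:pull}
Let $\la=\la(P)$ with $P\in\Mc_d$, and let $\ell\in\la$ span $S$.
Suppose that, on each side of $\ga(\ell)$, there are two chords of $\la$ of different periods that span $\ga(S)$ and are disjoint from $\ga(\ell)$.
Then $\ga(\ell)$ belongs to $\la$.
\end{lem}

\begin{proof}
Write $\ell=\ol{xy}$.
The hull of the class of $\ga(x)$ cannot meet two chords of different periods.
So this class lies between the outermost chords, and hence in $\ga(S)$.
It maps onto the class of $x$, so it contains a $\si^m$-preimage of $y$.
The only such preimage in $\ga(S)$ is $\ga(y)$.
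\end{proof}

\begin{dfn}[Horseshoes]
A \emph{horseshoe} consists of a set $S=A\cup B$ with rational endpoints and branches $\ga_0,\ga_1,\ga_2,\ga_3,\ga_*$ on $S$.
We require that, for $i=0,1,2,3$, the arcs $\ga_i(A)$ are disjoint and lie in $A$ in the order $0,1,2,3$, and the arcs $\ga_i(B)$ are disjoint and lie in $B$ in the order $3,2,1,0$.
\end{dfn}

There are countably many horseshoes.
Fix one.
For $\xi\in\{0,1,2,3\}^{\mathbb N}$, let $\ell_\xi$ be the limit of $\ga_{\xi_1}\cdots\ga_{\xi_n}(\ell)$, where $\ell$ is any chord spanning $S$.
These chords are disjoint and ordered lexicographically.
Let $Z$ be the set of eventually periodic sequences in $\{1,2\}^{\mathbb N}$.
The chords $\ell_\xi$ with $\xi\in Z$ are rational.
Set $\kappa(\xi)=\sum_i(2\xi_i-3)2^{-i}$.
This function is monotone on $Z$.
For each open interval in $[-1,1]$, the chords with $\kappa(\xi)$ in this interval have unbounded periods.
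Put
$$\Gamma=\{\ga_1\ga_0,\ \ga_1\ga_3,\ \ga_2\ga_0,\ \ga_2\ga_3,\ \ga_*\}$$
and, for $0<t<1$,
$$X_t=\{\ell_\xi:\xi\in Z\}\cup\{\ga(\ell_\xi):\ga\in\Gamma,\ \xi\in Z,\ |\kappa(\xi)|\le t\}.$$
For a rational or dendritic lamination $\la$, let $u(\la)$ be the supremum of those $t$ for which all chords of $X_t$ belong to $\la$.
Set $u(\la)=0$ if there are none.

\begin{prop}\label{p:u}
The function $u(\la(P))$ is continuous on $\Mc_d$.
The function equal to $u(\sim)$ on $T(\sim)$ extends continuously to the closure of the union of all tags.
\end{prop}

\begin{proof}
Consider two sequences with a common limit, either both in $\Mc_d$ or both in the union of tags.
Let $\la_n$ and $\la_n'$ be the corresponding rational laminations.
It suffices to show that if $X_t\subset\la_n$ for all $n$ and $0<s<t$, then $X_s\subset\la_n'$ for large $n$.

Choose $\xi^0\in Z$.
For each $\ga\in\Gamma$, choose four chords $\ga(\ell_\xi)$, two with $\kappa(\xi)\in(s,t)$ and two with $\kappa(\xi)\in(-t,-s)$.
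Make the periods of $\ell_{\xi^0}$ and of these twenty chords distinct and large.
By Lemma~\ref{l:persP} or Lemma~\ref{l:persQ}, all of them belong to $\la_n'$ for large $n$.

For $i=1,2$ and $\xi\in Z$, the chord $\ga_i(\ell_\xi)$ lies between the chosen chords for $\ga_i\ga_0$ and those for $\ga_i\ga_3$.
By Lemma~\ref{l:pull} and induction, $\ell_{v\xi^0}$ belongs to $\la_n'$ for every finite word $v$ in the symbols $1,2$.
These chords are dense among the $\ell_\xi$ with $\xi\in Z$.
Since $\la_n'$ is closed, all $\ell_\xi$ with $\xi\in Z$ belong to it.
Finally, for $\ga\in\Gamma$ and $|\kappa(\xi)|\le s$, the chord $\ga(\ell_\xi)$ has two of the chords chosen for $\ga$ on each side.
So it belongs to $\la_n'$ by Lemma~\ref{l:pull}.
\end{proof}

\subsection{Existence of horseshoes}

\begin{lem}\label{l:horse}
Let $\sim$ be finitely renormalizable, and let $\g\ne\h$ be classes.
There is a horseshoe for which $u(\sim)=1$ and all chords $\ga_*(\ell_\xi)$ separate $\g$ from $\h$.
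\end{lem}

\begin{proof}
Call the cycles of the periodic classes from the definition, and all their iterated preimages, \emph{distinguished}.
A \emph{side} is a hole $(a,b)$ of a distinguished class.
The map $\si$ acts on sides through their endpoints.
Every side is eventually periodic, and finitely many are periodic.
A \emph{collar} of $(a,b)$ is a set $[a,a']\cup[b',b]$, where $a<a'<b'<b$ and $(b',a')$ is a hole of a rational class.
The interior of a collar is a union of classes.
By the proof of Lemma~\ref{l:conv}(1), every side has arbitrarily thin collars.
Call a branch \emph{legal} if it takes equivalent points to equivalent points.

Suppose that $\si^m$ takes a side $\s'$ to a side $\s$.
Then the corresponding branch $\ga$ is legal on all thin enough collars $S$ of $\s$.
Indeed, fix a collar $S'$ of $\s'$ on which $\si^m$ is injective.
Take $S$ so thin that $\ga(S)$, apart from the endpoints of $\s'$, lies in the interior of $S'$.
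Let $x\sim y$ be points of $S$ other than the endpoints of $\s$.
The class of $\ga(x)$ lies in $S'$ and maps onto the class of $x$, so it contains $\ga(y)$.
For the endpoints of $\s$ the claim is clear.

Thus each periodic side $\s$ has a collar $S_\s$ and a legal contracting branch $e_\s:S_\s\to S_\s$ that fixes the endpoints of $\s$.
Composing with high powers of $e_\s$, we see that if $\s'$ lands on $\s$, then some legal branch maps $S_\s$ into any prescribed collar of $\s'$.
It maps the two arcs into different arcs.

For a periodic side $\s$, separate the two classes that bound $S_\s$ by a distinguished class.
A side of this class has a collar in the interior of $S_\s$, with one arc in each arc of $S_\s$.
Let $\s^+$ be a periodic side on which that side lands.
We obtain a legal branch from $S_{\s^+}$ into the interior of $S_\s$.

Now separate $\g$ from $\h$ by a distinguished class.
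A side of this class has a collar $S_*$ all of whose spanning chords separate $\g$ from $\h$.
Let this side land on $\s_0$.
The sequence $\s_0,\s_0^+,\s_0^{++},\dots$ reaches a side $\s$ that it visits again.
Composing the branches constructed above, we get legal branches $\ga_*:S_\s\to S_*$ and $\eta:S_\s\to\operatorname{int}S_\s$.
After squaring, $\eta$ preserves each of the two arcs.

For large $N$, the branches $\ga_i=e_\s^{(3-i)N}\eta$, $i=0,1,2,3$, form a horseshoe together with $\ga_*$.
Each $\ell_\xi$ is a limit of legal images of the leaf that bounds $\s$, so it belongs to $\sim$.
By legality, so do all chords of every $X_t$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Psi$ be the list of the functions $u$ over all horseshoes.
By Proposition~\ref{p:u}, it is continuous on $\Mc_d$ and on the closure of the union of all tags.
Let $\sim$ be finitely renormalizable, and suppose that $\Psi(\la_n)\to\Psi(\sim)$.
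For each horseshoe from Lemma~\ref{l:horse}, we have $u(\la_n)>1/2$ for large $n$.
So the chords $\ga_*(\ell_\xi)$ in $X_{1/2}$ are persistent, and hence $\la_n\to{\sim}$.

Taking the constant sequence $\la(P')$ and using Lemma~\ref{l:conv}(3), we obtain part (1).

For part (2), let $Q$ be a limit of points $Q_n\in T(\sim_n)$, with $\Psi(Q)=\Psi(\sim)$.
Then ${\sim_n}\to{\sim}$, and $Q\in T(\sim)$ by Proposition~\ref{p:tags}.
Thus $T(\sim)$ is a fiber of $\Psi$ in the closure of the union of tags.
These fibers, together with the remaining singletons, are the classes of a closed equivalence relation on $\Bc_d$ that collapses all tags.
The finest such relation therefore has $T(\sim)$ as a class.
The same argument applies to the restriction to $\crp_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcmo} A. Blokh, D. Childers, J. Mayer, L. Oversteegen, \emph{Non-degenerate quadratic laminations}, arXiv:0809.2019.

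\bibitem{bfmot} A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen, E. Tymchatyn, \emph{Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. \textbf{224} (2013).

\bibitem{bl} A. Blokh, G. Levin, \emph{An inequality for laminations, Julia sets and ``growing trees''}, Ergodic Theory Dynam. Systems \textbf{22} (2002).

\bibitem{bopt11} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, \emph{Topological polynomials with a simple core}, arXiv:1106.5022.

\bibitem{bopt19} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, \emph{Models for spaces of dendritic polynomials}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1701.08825.

\bibitem{bopt20} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, \emph{Laminational models for some spaces of polynomials of any degree}, Mem. Amer. Math. Soc. \textbf{265} (2020).

\bibitem{bot26} A. Blokh, L. Oversteegen, V. Timorin, \emph{Limit cubic laminations}, arXiv:2607.26812.

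\bibitem{botw} A. Blokh, L. Oversteegen, V. Timorin, Y. Wang, \emph{A model of the cubic connectedness locus}, arXiv:2304.11516.

\bibitem{bh} X. Buff, C. Henriksen, \emph{Julia sets in parameter spaces}, Comm. Math. Phys. \textbf{220} (2001).

\bibitem{dav} R. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem{dou} A. Douady, \emph{Descriptions of compact sets in $\C$}, in: Topological methods in modern mathematics, Publish or Perish, 1993.

\bibitem{dh84} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.

\bibitem{dh85} A. Douady, J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem{dm} M. Dougherty, J. McCammond, \emph{Geometric combinatorics of polynomials II: polynomials and cell structures}, arXiv:2410.03047.

\bibitem{gm} L. Goldberg, J. Milnor, \emph{Fixed points of polynomial maps II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).

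\bibitem{hen} C. Henriksen, \emph{The combinatorial rigidity conjecture is false for cubic polynomials}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{hub} J. H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological methods in modern mathematics, Publish or Perish, 1993.

\bibitem{ino} H. Inou, \emph{Combinatorics and topology of straightening maps II: discontinuity}, arXiv:0903.4289.

\bibitem{ik} H. Inou, J. Kiwi, \emph{Combinatorics and topology of straightening maps I: compactness and bijectivity}, Adv. Math. \textbf{231} (2012).

\bibitem{kiw01} J. Kiwi, \emph{Rational laminations of complex polynomials}, Contemp. Math. \textbf{269} (2001).

\bibitem{kiw04} J. Kiwi, \emph{Real laminations and the topological dynamics of complex polynomials}, Adv. Math. \textbf{184} (2004).

\bibitem{kiw05} J. Kiwi, \emph{Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. \textbf{91} (2005).

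\bibitem{kvs} O. Kozlovski, S. van Strien, \emph{Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials}, Proc. London Math. Soc. \textbf{99} (2009).

\bibitem{mcm} C. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies \textbf{135}, 1994.

\bibitem{mil} J. Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set: an expository account}, Ast\'erisque \textbf{261} (2000).

\bibitem{poi} A. Poirier, \emph{Hubbard trees}, Fund. Math. \textbf{208} (2010).

\bibitem{sw} W. Shen, Y. Wang, \emph{Primitive tuning via quasiconformal surgery}, Israel J. Math. \textbf{245} (2021); arXiv:2010.05199.

\bibitem{sor} D. S{\o}rensen, \emph{Infinitely renormalizable quadratic polynomials, with non-locally connected Julia set}, J. Geom. Anal. \textbf{10} (2000).

\bibitem{thu} W. Thurston, \emph{On the geometry and dynamics of iterated rational maps}, in: Complex dynamics: families and friends, A K Peters, 2009.

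\bibitem{tbg} W. Thurston, H. Baik, Y. Gao, J. H. Hubbard, Tan Lei, K. Lindsey, D. Thurston, \emph{Degree-$d$-invariant laminations}, Ann. of Math. Studies \textbf{205}, 2020; arXiv:1906.05324.

\end{thebibliography}

\end{document}
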